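\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFI}{\mathit{CFI}}
\newcommand{\HFI}{\mathit{HFI}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\thetas}{\boldsymbol{\theta}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
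\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Invariance of involutive Heegaard Floer homology]
{A short proof of the invariance of\\ involutive Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hendricks and Manolescu showed that involutive Heegaard Floer homology is a
three-manifold invariant. Their argument rests on the naturality theorem of
Juh\'asz, Thurston and Zemke, which is proved by analyzing the bifurcations of
two-parameter families of gradients. We give a proof that uses neither this
analysis nor handleswaps. A closed formula controls all Heegaard moves that take
place in the complement of a fixed spine, and any two spines can be made
disjoint. Together with the Reidemeister--Singer theorem, these observations give
naturality at the chain level, and hence invariance, for all four flavors and all
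$\Spinc$ structures.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{OS1}, Ozsv\'ath and Szab\'o associated chain complexes $\CF^\circ(\cH)$,
for $\circ\in\{\widehat{\phantom{a}},+,-,\infty\}$, to a closed, connected,
oriented three-manifold $Y$. Here $\cH$ is a \emph{Heegaard pair}: a pointed
Heegaard diagram $(\Sigma,\alphas,\betas,z)$ embedded in $Y$, with generic almost
complex data $J$. Coefficients are in $\Z_2$. The diagram
$(-\Sigma,\betas,\alphas,z)$ underlies a conjugate pair $\bH$, and there is a
tautological isomorphism $\eta\colon\CF^\circ(\cH)\to\CF^\circ(\bH)$ that
conjugates $\Spinc$ structures \cite[Theorem 2.4]{OS2}.

Hendricks and Manolescu \cite{HM} built a new invariant from this symmetry. Choose
a sequence of Heegaard moves from $\bH$ to $\cH$, let $\Phi(\bH,\cH)$ be the
induced chain map, and put $\iota=\Phi(\bH,\cH)\circ\eta$. For a conjugation orbit
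$\varpi\subset\Spinc(Y)$, they form the complex
\[
\CFI^\circ(\cH,\varpi)=\Bigl(\bigoplus_{\fs\in\varpi}\CF^\circ(\cH,\fs)[-1]
\otimes\Z_2[Q]/(Q^2),\ \ \partial+Q(1+\iota)\Bigr)
\]
over the ring $\cR=\Z_2[Q,U]/(Q^2)$. Its homology is $\HFI^\circ(Y,\varpi)$, and
the sum over all orbits is the \emph{involutive Heegaard Floer homology}
$\HFI^\circ(Y)$. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{HM}}]\label{thm:main}
Let $\circ\in\{\widehat{\phantom{a}},+,-,\infty\}$. Up to isomorphism of
$\cR$-modules, $\HFI^\circ(Y,\varpi)$ does not depend on the basepoint, on the
Heegaard pair, or on the moves used to define $\iota$. In particular, the
isomorphism class of $\HFI^\circ(Y)$ is an invariant of $Y$.
\end{theorem}

The difficulty is the dependence on the moves. It is contained in the following
statement, from which Theorem~\ref{thm:main} follows in a few lines.

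\begin{theorem}[{\cite{JTZ}, \cite[Proposition 2.3]{HM}}]\label{thm:nat}
Any sequence of Heegaard moves from a Heegaard pair $\cH$ for $(Y,z)$ to itself
induces a map on $\CF^\circ(\cH,\fs)$ that is chain homotopic, over $\Z_2[U]$, to
the identity.
\end{theorem}

Hendricks and Manolescu obtain Theorem~\ref{thm:nat} from the memoir of Juh\'asz,
Thurston and Zemke \cite{JTZ}. There, the bifurcations of generic two-parameter
families of gradients are listed, translated into loops of diagrams, and reduced
to a few elementary loops \cite[Sections 4--8]{JTZ}. One of these, the simple
handleswap, needs its own count of holomorphic curves \cite[Section 9.3]{JTZ}.
Later treatments of naturality either build on this analysis \cite{HHSZ,Qin} or
repeat it in a new setting \cite{GM}. We know of no earlier proof of
Theorem~\ref{thm:main} that avoids it.

We prove Theorem~\ref{thm:nat} directly, in two steps. First, fix a spine $T$ of
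one handlebody of a Heegaard splitting, and let $\Sigma_0$ bound a thin
neighborhood of $T$. A Heegaard surface $\Sigma$ of the exterior of $T$ is
separated from $\Sigma_0$ by a compression body $C$. We show that \emph{every}
sequence of moves from $\Sigma_0$ to $\Sigma$ in the exterior of $T$ induces the
map
\begin{equation}\label{eq:intro}
x\longmapsto m(\sigma_C(x),\Theta),
\end{equation}
where $\sigma_C$ is a composition of one-handle maps, $m$ counts triangles, and
$\Theta$ is the top generator for a connected sum of copies of $S^1\times S^2$.
Thus loops of moves in the exterior of $T$ act trivially. Second, every
sufficiently small move takes place in the exterior of some spine, and generic
spines are disjoint. Disjoint spines can be compared using a Heegaard surface of
the exterior of their union, and this makes the local statements fit together. We
never need generators for the loops of diagrams.

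The results we quote are listed in Section~\ref{sec:prelim}. The topological ones
are the Reidemeister--Singer theorem and the fact that cut systems are related by
slides. The Floer-theoretic ones concern a single abstract surface, or the
addition of a single handle to it.

Formula \eqref{eq:intro} has precedents. Ozsv\'ath and Szab\'o expressed one
stabilization as a one-handle map followed by a cancelling two-handle map
\cite[Section 4]{OS3}. Zemke \cite{ZemDual} used a formula of the same shape for
the passage to a doubled diagram, and it underlies the model for $\iota$ in
\cite{HHSZ}. In those two papers the formula computes a map already known to be
canonical; here it is the reason that the map is canonical. The index argument in
Lemma~\ref{lem:necks} is adapted from \cite{ZemDual,ZemGraph}. Making spines
disjoint is a classical step in proofs of the Reidemeister--Singer theorem, and
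Lemma~\ref{lem:glue} is the familiar coning argument for complexes of disjoint
objects. The deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:nat} is
that of \cite{HM}.

After the preliminaries, we construct $\sigma_C$ in Section~\ref{sec:comp}. We
prove Theorem~\ref{thm:nat} in Section~\ref{sec:nat}, and Theorem~\ref{thm:main}
in Section~\ref{sec:inv}.

\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions and states the results that we use without
proof.

\subsection{Heegaard moves}
Surfaces are connected, oriented, of positive genus, and contain the basepoint
$z$. Diagrams are strongly admissible for the $\Spinc$ structures under
discussion. Corners are smoothed without comment. The \emph{Heegaard moves} are:
\begin{enumerate}[(i)]
\item changes of $J$, and isotopies and handleslides of the curves in
$\Sigma\setminus\{z\}$;
\item stabilizations and their inverses. A stabilization takes place in a ball
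$Z\subset Y\setminus\{z\}$ that meets $\Sigma$ in a disk disjoint from the curves.
It replaces this disk by an unknotted punctured torus, which carries a new alpha
curve and a new beta curve meeting once;
\item \emph{ambient isotopies}, that is, pushing forward by a diffeomorphism of
$Y$ that is isotopic to the identity relative to $z$.
\end{enumerate}

We write $\CF$ for $\CF^-$. The other flavors, and the maps between them, are
obtained by tensoring over $\Z_2[U]$ with $\Z_2$, $\Z_2[U,U^{-1}]/\Z_2[U]$ or
$\Z_2[U,U^{-1}]$. It therefore suffices to prove Theorem~\ref{thm:nat} for $\CF$.
Until Section~\ref{sec:inv} we work in the homotopy category of complexes of
$\Z_2[U]$-modules, so equality of maps means chain homotopy.

\subsection{Results from Floer theory}\label{sec:floer}
Here $(\Sigma,z)$ is an abstract surface, and $A,G,B$ are handlebodies with
boundary $\Sigma$. Gluing two of them gives a three-manifold such as $Y_{AB}$. The
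three together determine the usual four-manifold $X_{AGB}$, with boundary
components $Y_{AG}$, $Y_{GB}$ and $Y_{AB}$. The torsion $\Spinc$ structure on
$\#^g(S^1\times S^2)$ is denoted by $\fs_0$. When necks are stretched, we use
Lipshitz's cylindrical formulation \cite{Lip}.

\medskip\noindent
\textbf{(F1) A fixed surface.} \emph{The complexes
$\CF(\Sigma,\alphas,\betas,z,J,\fs)$, where $\alphas$ and $\betas$ are cut systems
for $A$ and $B$, form a transitive system under the moves (i). We denote it by
$\CF(A,B,\fs)$. A diffeomorphism $f$ of pointed surfaces that extends over the two
handlebodies induces an isomorphism $f_*$, which depends only on the isotopy class
of $f$ as a map of pointed surfaces.}

See \cite[Section 2]{OS3}, \cite[Section 11]{Lip}, and \cite[Section 9.1 and
Proposition 9.27]{JTZ}. Some of these statements are phrased in homology, but
their proofs, by continuation and by associativity of triangle maps, produce chain
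homotopies.

\medskip\noindent
\textbf{(F2) Triangles} \cite[Sections 8 and 9]{OS1}, \cite[Section 2]{OS3}.
\emph{For $\ft\in\Spinc(X_{AGB})$, counting triangles gives a map
\[
m_\ft\colon\CF(A,G,\ft|_{Y_{AG}})\otimes\CF(G,B,\ft|_{Y_{GB}})\to
\CF(A,B,\ft|_{Y_{AB}}),
\]
compatible with the moves (i) and with diffeomorphisms. If
$Y_{GB}\cong\#^g(S^1\times S^2)$, then $\HF^-(Y_{GB},\fs_0)$ has a unique nonzero
class $\Theta$ of top degree. If $G=B$ and $\ft|_{Y_{GB}}=\fs_0$, then
$m_\ft(\,\cdot\,,\Theta)$ is the identity.}

\medskip
In the next two statements, $\mu$ and $\mu'$ are nearby isotopic curves that meet
in two points $\theta^\pm$, with both bigons going from $\theta^+$ to $\theta^-$.

\medskip\noindent
\textbf{(F3) Stabilization} \cite[Section 10]{OS1}, \cite[Theorem 2.14 and Lemma
2.15]{OS3}. \emph{Let $E$ be a torus containing $\mu$, $\mu'$ and a curve
$\lambda$ that meets them in single points $c$, $c'$. Extend the handlebodies to
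$\Sigma\#E$, with a superscript recording which new curve bounds a disk. For a
long connected sum neck, $\x\mapsto\x\times c$ defines a relatively graded
isomorphism
\[
S\colon\CF(A,B,\fs)\to\CF(A^\mu,B^\lambda,\fs),
\]
compatible with the moves (i) and with diffeomorphisms. This is the map assigned
to a stabilization. If $(\mu,\mu',\lambda)$ is added to a triple diagram for
$(A,G,B)$, then for a long neck
\begin{equation}\label{eq:stabtri}
m_{\ft^+}(\x\times\theta^+,\,\y\times c')=m_\ft(\x,\y)\times c.
\end{equation}
Here $\ft^+$ is induced by $\ft$, and restricts to $\ft|_{Y_{AG}}\#\fs_0$,
$\ft|_{Y_{GB}}$ and $\ft|_{Y_{AB}}$ on the boundary.}

\medskip\noindent
\textbf{(F4) One-handles} \cite[Section 7]{ZemGraph}, extending \cite[Section
4.3]{OS3}. \emph{Attach a three-dimensional one-handle $h$ to each of $A$ and $G$,
along the same two disks in $\Sigma\setminus\{z\}$. Take a diagram whose curves
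miss these feet, and add meridians $\mu,\mu'$ of $h$. For long necks at both feet,
$\x\mapsto\x\times\theta^+$ is a chain map. It is compatible with the moves (i)
and with diffeomorphisms, and so defines}
\[
\sigma_h\colon\CF(A,G,\fs)\to\CF(A\cup h,G\cup h,\fs\#\fs_0).
\]

Like (F3), this is a neck-stretching computation on given diagrams. None of
(F1)--(F4) involves an embedding of $\Sigma$ in a given three-manifold, and their
proofs do not use Theorem~\ref{thm:nat} or handleswap invariance. We omit $\Spinc$
structures from the notation when they are clear.

\subsection{Results from topology}
Fix a disk $D$ around $z$, and let $\Sigma^*=\Sigma\setminus\operatorname{int}D$.
A \emph{compression body $C$ from $\Sigma_0$ to $\Sigma$} is obtained from
$\Sigma_0^*\times[0,1]$ by collapsing $\partial D\times[0,1]$ to a circle and
attaching one-handles to the interior of $\Sigma_0^*\times\{1\}$, so that
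$\partial C=\Sigma_0^*\cup\Sigma^*$. If $A_0$ is a handlebody bounded by
$\Sigma_0$, then $A_0\cup C$ is a handlebody bounded by $\Sigma$. Stacking two
compression bodies gives another. A \emph{cut system} for $C$ is the set of
cocores in some such handle decomposition.

\medskip\noindent
\textbf{(T1)} \emph{Any two cut systems for $C$ are related by isotopies and by
slides of one disk over another.} See \cite[Appendix B]{Bon} and \cite[Lemma
2.11]{JTZ}.

\medskip\noindent
\textbf{(T2)} \emph{Let $M_0$ be a compact, connected, oriented three-manifold
whose boundary is the union of two connected surfaces along a circle. Then this
circle bounds a surface that divides $M_0$ into two compression bodies, built on
the two parts of the boundary. Any two such surfaces become isotopic relative to
$\partial M_0$ after stabilizations.}

This is the relative Reidemeister--Singer theorem, which requires only paths of
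functions. See \cite{Lau} for the Morse-theoretic argument, and \cite[Section
2]{Juh} and \cite[Proposition 2.36]{JTZ} for the version with boundary.

\section{Maps associated to compression bodies}\label{sec:comp}

In this section we show that a composition of one-handle maps depends only on the
compression body formed by the handles. We begin with two identities that are
evident on generators, but whose two sides use different almost complex
structures.

\begin{lemma}\label{lem:necks}
\begin{enumerate}[(a)]
\item If $h$ and $h'$ have disjoint feet on $\Sigma$, then
$\sigma_{h'}\sigma_h=\sigma_h\sigma_{h'}$.
\item Suppose that both feet of $h$ lie in a disk in $\Sigma\setminus\{z\}$, so
that the new surface is $\Sigma\#E$, with $A\cup h=A^\mu$ and $G\cup h=G^\mu$.
Then $m_{\ft^+}\circ(\sigma_h\otimes S)=S\circ m_\ft$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a diagram for $(A,G)$ that misses the feet in (a), or the disk in (b), and a
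generic $J$ that is split there. On the new surface, consider the almost complex
structures obtained from $J$ by inserting necks. In (a) there are four necks, at
the feet, and we call them all \emph{outer}. In (b) there is one outer neck, for
the connected sum, and there are two inner necks at the feet of $h$. Let
$\thetas^+$ denote the choice of $\theta^+$ on each new tube.

We claim that, if all the outer necks of two such structures are longer than some
constant, then the continuation map between them fixes every generator
$\x\times\thetas^+$. No condition is imposed on the ratios of the lengths, or on
the inner necks.

Let $\phi'$ be a class from $\x\times\thetas^+$ to $\y\times\thetas$. Removing the
tubes and filling in the feet gives a class $\phi$ from $\x$ to $\y$ on $\Sigma$.
On a given tube, let $a_1,a_2$ be the multiplicities of $\phi'$ at the two ends,
and $b_1,b_2$ those in the two bigons. This tube changes the Euler measure by
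$\frac12(b_1+b_2)-\frac32(a_1+a_2)$, and each of $\theta^\pm$ has point measure
$\frac14(a_1+a_2+b_1+b_2)$. By Lipshitz's formula \cite[Section 4]{Lip}, the tube
therefore contributes $b_1+b_2-a_1-a_2$ to the index. The corner condition at
$\theta^+$ says that this number is $0$ if $\thetas$ uses $\theta^+$ on the tube,
and $1$ otherwise. Hence
\begin{equation}\label{eq:index}
\ind(\phi')=\ind(\phi)+\#\{\text{tubes on which $\thetas$ uses $\theta^-$}\}.
\end{equation}

The continuation map counts curves of index zero, for an interpolation that we may
take to agree with $J$ on the $\Sigma$ side of the outer necks. By admissibility,
only finitely many classes can contribute. Suppose that $\phi'$ contributes along
a sequence in which all outer neck lengths tend to infinity. Compactness, as in
\cite[Appendix A]{Lip} and \cite[Section 7]{ZemGraph}, gives a broken
$J$-holomorphic representative of $\phi$. Since $J$ is generic, $\ind(\phi)\geq0$,
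with equality only if $\phi=0$. By \eqref{eq:index}, we get $\phi=0$ and
$\thetas=\thetas^+$. On each tube we then have $a_1=a_2=0$ and $b_1+b_2=0$, so
$\phi'=0$ by positivity. The zero class contributes $\x\times\thetas^+$, and the
claim follows.

In (a), both compositions are given by $\x\mapsto\x\times\thetas^+$, for two
structures to which the claim applies. In (b), the claim shows that $\sigma_h$ is
still given by $\x\mapsto\x\times\theta^+$ when only the connected sum neck is
long. The identity is then \eqref{eq:stabtri}.
\end{proof}

Now let $A_0,G_0$ be handlebodies bounded by $\Sigma_0$, and let $C$ be a
compression body from $\Sigma_0$ to $\Sigma$. Write $C$ as a product with handles
$h_1,\dots,h_k$ attached, and use the product to identify its two ends. Set
\[
\sigma_C=\sigma_{h_k}\circ\dots\circ\sigma_{h_1}\colon
\CF(A_0,G_0,\fs)\to\CF(A_0\cup C,\,G_0\cup C,\,\fs\#\fs_0).
\]

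\begin{proposition}\label{prop:sigma}
The map $\sigma_C$ does not depend on the handle decomposition of $C$.
\end{proposition}

\begin{proof}
Two product structures on the complement of the handles give identifications of
its ends that are homotopic relative to $z$, and hence isotopic \cite{Eps}. By
(F1), they give the same map. The order of the handles does not matter, by
Lemma~\ref{lem:necks}(a).

An isotopy of the cut system, or of the neighborhoods of its disks, extends to an
isotopy $f_t$ of $C$ fixed on $\Sigma_0^*$. It replaces $\sigma_C$ by
$(f_1|_\Sigma)_*\circ\sigma_C$, which equals $\sigma_C$ by (F1).

By (T1), it remains to consider a slide of one disk over another. Order the
handles so that the disk being slid over is the cocore of $h_k$, and let $C'$ be
the compression body obtained by removing $h_k$. In $C'$, the slide is just an
isotopy across a foot of $h_k$. By the previous paragraph it does not change
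$\sigma_{C'}$, so it does not change $\sigma_C=\sigma_{h_k}\circ\sigma_{C'}$.
\end{proof}

\section{Naturality}\label{sec:nat}

We now prove Theorem~\ref{thm:nat}. Fix $\fs\in\Spinc(Y)$. If a Heegaard surface
$\Sigma\subset Y$ has alpha handlebody $A$ and beta handlebody $B$, we write
$\CF(\Sigma)=\CF(A,B,\fs)$. By (F1) and (F3) we can forget the curves and $J$. From
now on, a \emph{move} is a stabilization, a destabilization or an ambient isotopy
of Heegaard surfaces.

\subsection{Tangles}
Fix a ball $W$ around $z$, cut by an equatorial disk $D$ into halves $W_-$ and
$W_+$. Let $M=Y\setminus\operatorname{int}W$ and $R_\pm=W_\pm\cap\partial M$. Until
Section~\ref{sec:base}, all Heegaard surfaces satisfy $\Sigma\cap W=D$ and
$W_-\subset A$, and all moves are supported in $M$.

A \emph{skeleton} is a nonempty finite disjoint union $\Gamma\subset M$ of pieces
of two kinds: properly embedded arcs with endpoints in the interior of $R_-$, and
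handlebodies of positive genus that meet $\partial M$ in one disk in the interior
of $R_-$. It is a \emph{tangle} if it consists of arcs. Let $N(\Gamma)$ be the
union of $W_-$ with a thin regular neighborhood of $R_-\cup\Gamma$ in $M$, tapered
so that it meets $\partial M$ only in $R_-$. This is a handlebody whose boundary
meets $W$ in $D$.

\begin{definition}
A Heegaard surface $\Sigma$ \emph{encloses} $\Gamma$ if, for sufficiently thin
$N(\Gamma)$, we have $A=N(\Gamma)\cup C$ with $C$ a compression body from
$\partial N(\Gamma)$ to $\Sigma$. A \emph{$\Gamma$-move} is a move between
surfaces enclosing $\Gamma$ that is supported outside some $N(\Gamma)$. A tangle
$T$ is \emph{free} if $Y\setminus\operatorname{int}N(T)$ is a handlebody.
\end{definition}

We will use four observations.
\begin{enumerate}[(1)]
\item\label{o:RS} Every skeleton $\Gamma$ is enclosed by some surface, and any two
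such surfaces are connected by $\Gamma$-moves. This is (T2), applied to the
closure of $M\setminus N(\Gamma)$.
\item\label{o:sub} If a tangle $T$ is disjoint from $\Gamma$, then
$N(\Gamma\cup T)$ is obtained from $N(\Gamma)$ by attaching one-handles. Hence a
surface enclosing $\Gamma\cup T$ encloses $\Gamma$, and a $(\Gamma\cup T)$-move is
a $\Gamma$-move.
\item\label{o:spine} Every Heegaard surface encloses a free tangle. Indeed,
$A\cap M$ is a regular neighborhood of $R_-\cup T$ for some tangle $T$, which we
call a \emph{spine} of $A$.
\item\label{o:gp} A free tangle can be isotoped to miss any finite collection of
tangles, by general position. It can also be isotoped to miss any one skeleton,
since a handlebody is a regular neighborhood of a graph.
\end{enumerate}

\subsection{Moves in the complement of a free tangle}
The following is the main step.

\begin{proposition}\label{prop:local}
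If $T$ is a free tangle, then every loop of $T$-moves induces the identity.
\end{proposition}

\begin{proof}
Take $A_0=N(T)$ thin enough for all the moves in the loop. Let
$\Sigma_0=\partial A_0$, let $V$ be the complementary handlebody, and let $V'$ be
an abstract second copy of $V$. Consider any Heegaard surface $\Sigma$ for which
$A=A_0\cup C$, with $C$ a compression body from $\Sigma_0$ to $\Sigma$. Thus
$V=C\cup B$. The surface $\Sigma$ bounds a third handlebody
\[
G=V'\cup C.
\]
The manifold $Y_{GB}=V'\cup C\cup B$ is the double of $V$. It is therefore a
connected sum of copies of $S^1\times S^2$, and has a top class $\Theta$. We define
\[
F_\Sigma\colon\CF(A_0,V',\fs)\xrightarrow{\ \sigma_C\ }\CF(A,G,\fs\#\fs_0)
\xrightarrow{\ m_\ft(\,\cdot\,,\Theta)\ }\CF(A,B,\ft|_{Y_{AB}}),
\]
where $\ft$ is the $\Spinc$ structure on $X=X_{AGB}$ that restricts to
$\fs\#\fs_0$ on $Y_{AG}$ and to $\fs_0$ on $Y_{GB}$.

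Let us check that $\ft$ exists and is unique. By duality and excision,
\[
H^i(X,Y_{AG}\sqcup Y_{GB})\cong H_{4-i}(X,Y_{AB})\cong H_{4-i}(G,\Sigma).
\]
This vanishes for $i=3$, which gives existence. For uniqueness, we need
$H_2(Y_{AG})\oplus H_2(Y_{GB})\to H_2(G,\Sigma)$ to be onto. The cocores of $C$ are
in the image, because they double to spheres in $Y_{AG}$. The quotient of
$H_2(G,\Sigma)$ by their span is $H_2(V',\Sigma_0)$. This is generated by
compressing disks of $V'$, which double to spheres in $Y_{GB}$.

By Proposition~\ref{prop:sigma} and (F2), the map $F_\Sigma$ depends only on
$\Sigma$. We claim that if a move from $\Sigma$ to $\Sigma'$ is supported outside
$A_0$ and induces the map $\Phi$, then
\begin{equation}\label{eq:compat}
\Phi\circ F_\Sigma=F_{\Sigma'}.
\end{equation}
Part of the claim is that the two sides land in the same $\Spinc$ structure on $Y$.

Suppose that the move is an ambient isotopy, ending at a diffeomorphism $f$. Then
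$f$ fixes $A_0$, and carries $C$ and $B$ to the corresponding pieces for $\Sigma'$.
Extended by the identity of $V'$, it identifies all the data defining $F_\Sigma$
with the data defining $F_{\Sigma'}$. This proves \eqref{eq:compat}.

Suppose next that the move is a stabilization. After an isotopy in the stabilizing
ball, it attaches an unknotted one-handle $h$ to $C$. The new handlebodies are
$A^\mu$, $G^\mu$ and $B^\lambda$, and the new $\Spinc$ structure is $\ft^+$. We
have $\sigma_{C\cup h}=\sigma_h\sigma_C$. Moreover, $S\Theta$ is the new top class,
because $S$ is a relatively graded isomorphism. Lemma~\ref{lem:necks}(b) now gives
\[
F_{\Sigma'}=m_{\ft^+}(\sigma_h\sigma_C(\,\cdot\,),S\Theta)
=S\circ m_\ft(\sigma_C(\,\cdot\,),\Theta)=S\circ F_\Sigma .
\]
The case of a destabilization follows by inverting $S$.

If $C$ is a product, then $F_\Sigma$ is the obvious identification with
$\CF(A,B,\fs)$, by (F2). By (T2), every $\Sigma$ is connected to such a surface by
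moves outside $A_0$. Hence \eqref{eq:compat} shows that every $F_\Sigma$ is an
isomorphism onto $\CF(\Sigma)$. Finally, if the given loop is based at $\Sigma$ and
induces $\Phi$, then $\Phi\circ F_\Sigma=F_\Sigma$, so $\Phi=\id$.
\end{proof}

\subsection{Changing the tangle}
For each free tangle $T$, choose a surface enclosing it, and let $\cC_T$ be the
Floer complex of that surface. By \eqref{o:RS} and Proposition~\ref{prop:local},
for every $\Sigma$ enclosing $T$ there is a unique isomorphism
\[
u_{T,\Sigma}\colon\CF(\Sigma)\to\cC_T
\]
induced by $T$-moves.

\begin{lemma}\label{lem:glue}
There are a complex $\cC$ and isomorphisms $v_T\colon\cC_T\to\cC$, one for each
free tangle, such that $v_T\,u_{T,\Omega}=v_{T'}\,u_{T',\Omega}$ whenever $T$ and
$T'$ are disjoint and $\Omega$ encloses $T\cup T'$.
\end{lemma}

\begin{proof}
All tangles named in this proof are free. For disjoint $T$ and $T'$, put
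\[
g_{T'T}=u_{T',\Omega}\,u_{T,\Omega}^{-1}\colon\cC_T\to\cC_{T'},
\]
where $\Omega$ encloses $T\cup T'$. This does not depend on $\Omega$: by
\eqref{o:RS} and \eqref{o:sub}, two choices are connected by moves that are both
$T$-moves and $T'$-moves. Clearly $g_{TT'}=g_{T'T}^{-1}$. If $T,T',T''$ are
pairwise disjoint, we can use one surface enclosing their union, and so
$g_{T''T'}\,g_{T'T}=g_{T''T}$.

Fix $T_0$, and let $\cC=\cC_{T_0}$. Given $T$, use \eqref{o:gp} to choose $P$
disjoint from both $T$ and $T_0$, and set $v_T=g_{T_0P}\,g_{PT}$. If $P'$ is
another choice and is disjoint from $P$, then
\[
g_{T_0P'}\,g_{P'T}=(g_{T_0P}\,g_{PP'})(g_{P'P}\,g_{PT})=g_{T_0P}\,g_{PT}.
\]
Any two choices are disjoint from a third, so $v_T$ is well defined. If $T$ and
$T'$ are disjoint, take $P$ disjoint from $T$, $T'$ and $T_0$. Then
$v_{T'}\,g_{T'T}=g_{T_0P}\,g_{PT'}\,g_{T'T}=v_T$, as required.
\end{proof}

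\begin{lemma}\label{lem:w}
The isomorphism $w_\Sigma=v_T\,u_{T,\Sigma}\colon\CF(\Sigma)\to\cC$ is the same
for all free tangles $T$ enclosed by $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma$ enclose the free tangles $T_1$ and $T_2$, which may intersect. Let $K$
be obtained from $A\cap M$ by removing an open collar of $\Sigma\cap M$ that misses
$T_1\cup T_2$. Then $K$ is a skeleton enclosed by $\Sigma$. Choose a free tangle
$P$ disjoint from $K$, and a surface $\Omega$ enclosing $K\cup P$. By \eqref{o:RS}
and \eqref{o:sub}, there is a sequence of $K$-moves from $\Sigma$ to $\Omega$. Let
$\Phi$ be the induced map.

The surface $\partial N(K)$ is parallel to $\Sigma$ in the complement of $T_i$.
Therefore $N(K)$ is obtained from $N(T_i)$ by adding a compression body, and every
$K$-move is a $T_i$-move. We may take this compression body to be a product over
the annulus $R_-\setminus K$, since that annulus is a collar of $\partial D$. The
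tubes around $P$ are attached there. It follows that $N(K\cup P)$ is obtained from
$N(T_i\cup P)$ by adding a compression body, so $\Omega$ encloses $T_i\cup P$. By
Lemma~\ref{lem:glue},
\[
v_{T_i}\,u_{T_i,\Sigma}=v_{T_i}\,u_{T_i,\Omega}\,\Phi=v_P\,u_{P,\Omega}\,\Phi ,
\]
and the last expression does not involve $i$.
\end{proof}

\begin{proposition}\label{prop:M}
Every loop of moves supported in $M$ induces the identity.
\end{proposition}

\begin{proof}
If a $T$-move from $\Sigma$ to $\Sigma'$ induces $\Phi$, with $T$ free, then
$u_{T,\Sigma'}\,\Phi=u_{T,\Sigma}$, and hence $\Phi=w_{\Sigma'}^{-1}w_\Sigma$. It is
thus enough to break each move into $T$-moves, for various free tangles $T$.

For a stabilization in a ball $Z$, the set $Z\cap A$ is a ball meeting
$\partial A$ in a disk. Some spine $T$ of $A$ misses it, and then the stabilization
and its inverse are $T$-moves.

For an isotopy $(\Sigma_t)_{t\in[0,1]}$ and a time $t_0$, let $T$ be a spine of the
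alpha handlebody of $\Sigma_{t_0}$. For $t$ near $t_0$, the surfaces
$\Sigma_t\setminus D$ miss $N(T)$. By isotopy extension, their motion is induced by
an ambient isotopy fixed on $W\cup N(T)$, which is a $T$-move. Finitely many such
intervals cover $[0,1]$.
\end{proof}

\subsection{The basepoint}\label{sec:base}
It remains to allow isotopies that fix $z$ but not the ball $W$. A similar
reduction is made in \cite[Section 2]{JTZ}.

\begin{proof}[Proof of Theorem~\ref{thm:nat}]
Consider an arbitrary loop of moves based at $\Sigma$. Since $S$ commutes with
diffeomorphisms, we can postpone all ambient isotopies to the end without changing
the induced map. The loop then consists of stabilizations and destabilizations
leading from $\Sigma$ to some $\Sigma'$, followed by one diffeomorphism $f$ that is
isotopic to the identity relative to $z$ and has $f(\Sigma')=\Sigma$.

Choose concentric coordinate balls $W\subset W'$ around $z$ in which $\Sigma$ is
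the equatorial plane, and which miss the stabilizing balls. Both $f|_W$ and the
inclusion embed $(W,D,z)$ in $(Y,\Sigma,z)$, preserving orientations. By the
uniqueness of disks in $\Sigma$ and of tubular neighborhoods, they differ by an
isotopy of $Y$ that preserves $\Sigma$ and $z$. Such an isotopy induces the
identity on $\CF(\Sigma)$, by (F1). We may therefore assume that $f|_W=\id$.

Restriction to $W$ fibers $\Diff^+(Y,z)$ over a space homotopy equivalent to
$SO(3)$, and the fiber is the group of diffeomorphisms fixing $W$ pointwise. Since
$\pi_1(SO(3))=\Z_2$, the map $f$ is isotopic relative to $W$ either to the identity
or to the twist $\tau$ that rotates the concentric spheres of $W'\setminus W$
through angles from $0$ to $2\pi$. Take the axis of rotation normal to $\Sigma$.
Then $\tau$ preserves $\Sigma$, and restricts to the Dehn twist about a small
circle around $z$. This is isotopic to the identity of $(\Sigma,z)$, so
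$\tau_*=\id$ by (F1).

After replacing $f$ by $\tau^{-1}f$ if necessary, we have a loop supported in $M$
that induces the same map as the original loop. By Proposition~\ref{prop:M}, this
map is the identity.
\end{proof}

\section{Invariance}\label{sec:inv}

We finish with the formal argument of \cite[Section 2.3]{HM}. Maps are now actual
chain maps, and $\simeq$ denotes chain homotopy over $\Z_2[U]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cH$ and $\cH'$ be Heegaard pairs for $(Y,z)$, possibly equal. Let
$\iota=\Phi(\bH,\cH)\,\eta$ and $\iota'=\Phi(\bH',\cH')\,\eta'$ be defined by
arbitrary sequences of moves. After an ambient isotopy, the two Heegaard surfaces
agree near $z$, so (T2) and (F1) provide a sequence of moves from $\cH$ to $\cH'$.
Let $\Phi$ be the induced chain homotopy equivalence.

Conjugating each of these moves gives a sequence from $\bH$ to $\bH'$. Conjugation
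identifies the holomorphic curves counted in the two sequences, so the induced map
$\overline\Phi$ satisfies $\overline\Phi\,\eta\simeq\eta'\,\Phi$. By
Theorem~\ref{thm:nat}, any two sequences of moves from $\bH$ to $\cH'$ induce
homotopic maps. Therefore
\[
\iota'\,\Phi\simeq\Phi(\bH',\cH')\,\overline\Phi\,\eta
\simeq\Phi\,\Phi(\bH,\cH)\,\eta=\Phi\,\iota .
\]
Choose a $\Z_2[U]$-linear map $\Xi$ with
$\iota'\Phi+\Phi\iota=\partial\Xi+\Xi\partial$. Then
\[
\Phi+Q\,\Xi\colon\CFI^\circ(\cH,\varpi)\to\CFI^\circ(\cH',\varpi)
\]
is a chain map over $\cR$. It induces $\Phi$ on the subcomplex of multiples of $Q$
and on the quotient by that subcomplex. By the five lemma, it is an isomorphism on
homology.

Finally, an orientation-preserving diffeomorphism carries all the choices for one
based manifold to choices for the other, and identifies the resulting complexes.
Any two basepoints in $Y$ are related by a diffeomorphism isotopic to the identity,
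which preserves $\varpi$. This gives independence of $z$, and shows that the
isomorphism class of $\HFI^\circ(Y)$ depends only on the oriented diffeomorphism
type of $Y$.
\end{proof}

\begin{remark}
The work of \cite{JTZ} gives more than Theorem~\ref{thm:nat}: it provides a
criterion for the naturality of an arbitrary invariant of Heegaard diagrams. We do
not recover that criterion, because Proposition~\ref{prop:local} uses the triangle
product and the class $\Theta$. The uniqueness of $\Theta$ also depends on working
over $\Z_2$, as \cite{HM} does.
\end{remark}

\begin{thebibliography}{HHSZ}

\bibitem[Bon]{Bon}
F.~Bonahon, \emph{Cobordism of automorphisms of surfaces},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 237--270.

\bibitem[Eps]{Eps}
D.~B.~A. Epstein, \emph{Curves on $2$-manifolds and isotopies},
Acta Math. \textbf{115} (1966), 83--107.

\bibitem[GM]{GM}
G.~Guth and C.~Manolescu, \emph{Naturality in real Heegaard Floer theory},
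preprint (2026), arXiv:2608.00256.

\bibitem[HHSZ]{HHSZ}
K.~Hendricks, J.~Hom, M.~Stoffregen and I.~Zemke, \emph{Naturality and
functoriality in involutive Heegaard Floer homology}, Quantum Topol. (2024),
arXiv:2201.12906.

\bibitem[HM]{HM}
K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology},
Duke Math. J. \textbf{166} (2017), 1211--1299.

\bibitem[Juh]{Juh}
A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds},
Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem[JTZ]{JTZ}
A.~Juh\'asz, D.~P. Thurston and I.~Zemke, \emph{Naturality and mapping class groups
in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021), no.~1338.

\bibitem[Lau]{Lau}
F.~Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by Cerf's methods},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 197--221.

\bibitem[Lip]{Lip}
R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology},
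Geom. Topol. \textbf{10} (2006), 955--1096.

\bibitem[OS1]{OS1}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for
closed three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

\bibitem[OS2]{OS2}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants:
properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem[OS3]{OS3}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth
four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[Qin]{Qin}
Q.~Qin, \emph{Loops of handleslides for sutured diagrams}, preprint (2025),
arXiv:2508.04042.

\bibitem[Z1]{ZemDual}
I.~Zemke, \emph{Duality and mapping tori in Heegaard Floer homology},
J. Topol. \textbf{14} (2021), 1027--1112.

\bibitem[Z2]{ZemGraph}
I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology},
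Geom. Topol. \textbf{30} (2026), 389--528.

\end{thebibliography}

\end{document}
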